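# A Perimeter Law for Braid Defects in the Fully Relaxed Abrikosov Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy cost of braid defects in an Abrikosov lattice is bounded from both sides in the lowest Landau level (LLL) approximation, with every vortex free to move. For a ring of $n$ lines of any shape, in which each line steps to the site of the next, the cost lies between two constant multiples of $n$. This replaces the form $\sqrt{PA}$, with $P$ the perimeter and $A$ the enclosed area, which Dodgson and Moore obtained with the surrounding lattice held fixed. An infinite straight screw, whose cost per line diverges in a fixed lattice, costs at most $0.251\,k_BT|\alpha_T|^{3/2}$ per line, and so does a very large polygonal braid. The lower bound extends to braids of arbitrary topology. It takes as input the recent computer-assisted Fourier certificate for the triangular lattice; the upper bounds need no such input. The barrier to nucleating braids with a current $J_z$ along the field becomes of order $1/J_z$ instead of $1/J_z^3$.

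## I. Introduction

Whether thermal fluctuations entangle the flux lines of a high-$T_c$ superconductor has been argued since the proposal of Nelson [1]. The answer depends on the free energy needed to wind lines around one another. The same quantity controls the resistance along the field, since a current in that direction does work on a loop of twisted vortices in proportion to its area [2].

Dodgson and Moore [3] calculated such energies in the LLL by moving selected zeros of the order parameter and fixing the others. They found no stable braid of two or three lines and a costly braid of six, and concluded that the equilibrium state is hardly entangled. For large defects they found a cost growing faster than the number of lines. A straight screw had an energy per line proportional to the square root of the sample width, and a compact ring of $n$ lines cost $\sqrt{PA}\sim n^{3/2}$. They expected relaxation of the other vortices to matter little. Our main conclusion is that relaxation changes the power of $n$.

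Small twisted configurations have since been studied in London theory [4], and dislocation loops have been treated in continuum elasticity, where the core energy is a parameter [5]. Relaxation is known to screen vacancies and interstitials [6]. Moore showed that a slowly varying phase of the LLL order parameter has no transverse stiffness [7]. It therefore resembles the layer displacement of a smectic, whose edge dislocations have finite line tension [8], and this analogy guides our construction. In 2026 the triangular lattice was shown to minimize the two-dimensional LLL energy [9–11], and crystallization was proved for trapped states whose excess energy is small compared with that of one cell [12]. We know of no earlier determination of how the cost of a relaxed braid grows in the nonlinear three-dimensional theory.

We show that for every ring of $n$ lines

$$
c\,n\;\le\;\frac{\Delta F_{n\,br}}{k_BT|\alpha_T|^{3/2}}\;\le\;C\,n, \tag{1.1}
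$$

where $\alpha_T$ is the reduced temperature and the positive constants $c$, $C$ depend on neither the size nor the shape of the ring. No vortex is held fixed and no harmonic approximation is made.

Section II formulates the problem. The upper bound is derived in Section III and the lower bound in Section IV. Section V gives an explicit coefficient for straight screws and large polygons. Consequences for entanglement and resistivity are discussed in Section VI.

## II. Method of the Calculations

In the LLL the Ginzburg–Landau free energy density is $\alpha_H|\psi|^2+\frac12\beta_K|\psi|^4+(\hbar^2/2m_c)|\partial_\parallel\psi|^2$, with $\alpha_H<0$ below $H_{c2}$. We measure the height $h$ along the field in units of $(\hbar^2/2m_c|\alpha_H|)^{1/2}$, areas in units of $\Phi_0/B$, and $|\psi|^2$ in units of $|\alpha_H|/\beta_K\beta_A$. Here $\beta_A=1.159595\ldots$ is the Abrikosov ratio. As in Ref. [3], $|\alpha_H|^{3/2}=(\beta_KeBk_BT\sqrt{2m_c}/4\pi\hbar^2)|\alpha_T|^{3/2}$. A dimensionless energy $E$ then corresponds to

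$$
\Delta F=\frac{E}{4\beta_A}\,k_BT|\alpha_T|^{3/2}. \tag{2.1}
$$

Put $z=x+iy$ and $a\wedge b=\mathrm{Im}(\bar ab)$. In the symmetric gauge the LLL consists of the solutions of $\mathcal D\psi=0$, where $\mathcal D=\partial_{\bar z}+\pi z/2$. These are entire functions multiplied by $e^{-\pi|z|^2/2}$. The value of $|\psi|^2$ at a point is at most a constant times its integral over the surrounding disc of radius $1/2$. The projector onto the LLL is

$$
\Pi\phi(z)=\int K(z,z')\phi(z')\,d^2z',\qquad K=e^{\pi z\bar z'-\pi|z|^2/2-\pi|z'|^2/2}. \tag{2.2}
$$

Since $|K|=e^{-\pi|z-z'|^2/2}$, it is bounded on $L^1$, $L^2$ and $L^\infty$. The Cauchy–Pompeiu formula gives the error made in projecting:

$$
\phi(z)-\Pi\phi(z)=\frac1\pi\int\frac{K(z,z')}{z-z'}\,\mathcal D\phi(z')\,d^2z'. \tag{2.3}
$$

The magnetic translations $T_a\psi(z)=e^{i\pi a\wedge z}\psi(z-a)$ commute with $\Pi$ and obey $T_aT_b=e^{i\pi a\wedge b}T_{a+b}$. For $\psi$ in the LLL,

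$$
\Pi\big(e^{-2\pi ik\cdot z}\psi\big)=e^{-\pi|k|^2/2}\,T_{ik}\psi, \tag{2.4}
$$

where the dot is the real scalar product.

The ground state $\psi_0$ has simple zeros on a triangular lattice $\Lambda$, with spacing $l=(2/\sqrt3)^{1/2}$ and row separation $d=1/l$. Its density $\rho_0=|\psi_0|^2$ has mean 1 and mean square $\beta_A$. It satisfies $T_\lambda\psi_0=\pm\psi_0$ for $\lambda\in\Lambda$, and Abrikosov's identity $\Pi(\rho_0\psi_0)=\beta_A\psi_0$. For $\psi=\psi_0+v$ and $\rho=|\psi|^2$, the potential term is

$$
V=\int\Big[\rho_0-\rho+\frac{\rho^2-\rho_0^2}{2\beta_A}\Big]d^2z
=\int\Big[\Big(\frac{\rho_0}{\beta_A}-1\Big)|v|^2+\frac{(\rho-\rho_0)^2}{2\beta_A}\Big]d^2z. \tag{2.5}
$$

The two forms agree for integrable $v$, by Abrikosov's identity. The second is continuous in the $L^2$ norm $\|v\|$ and defines $V$ in general. The cost of a defect is

$$
E=\int dh\,\big[V+\|\partial_h\psi\|^2\big]. \tag{2.6}
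$$

We allow every LLL configuration with $\int dh\,(\|v\|^2+\|\partial_hv\|^2)<\infty$. Then $v\to0$ uniformly as $|z|+|h|\to\infty$. If the zeros are simple at every height, they form lines which begin and end on $\Lambda$. All but finitely many stay close to their sites, so the lines define a braid.

Let $\Gamma$ be a closed self-avoiding path of $n\ge3$ nearest-neighbor bonds through the sites $z_1,\dots,z_n$. Put $b_j=z_{j+1}-z_j$, with $z_{n+1}=z_1$. The *ring braid* on $\Gamma$ is traced out by

$$
\zeta_j(s)=z_j+s\,b_j,\qquad 0\le s\le1, \tag{2.7}
$$

with the other lines straight. These lines are always at least $l/2$ apart. We define $E(\Gamma)$ as the infimum of (2.6) over all configurations whose lines can be deformed into (2.7) without meeting. Equation (2.1) converts it to $\Delta F_{n\,br}$. Reversing $h$ reverses the braid, so we take $\Gamma$ anticlockwise.

Trial configurations will be given as paths $\psi_t$. If $V\le\bar V(t)$ and $\|\partial_t\psi\|^2\le\bar T(t)$, the choice $dh=(\bar T/\bar V)^{1/2}dt$ gives

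$$
E\le2\int\sqrt{\bar V\,\bar T}\;dt. \tag{2.8}
$$

Zeros are located by Rouché's argument: if $|\psi-\phi|<|\phi|$ on a circle, the winding number of $\phi$ counts the zeros of the LLL function $\psi$ inside. Below, $c$ and $C$ are positive absolute constants which may change from line to line. A constant $C_w$ may also depend on a smoothing length $w$.

## III. Calculations for Ring Braids

Moving the ring advances the phase inside it by $2\pi$. In a fixed lattice the whole interior makes this advance while the ring is out of register, which produces the area dependence of Ref. [3]. We separate the two processes. Half of the advance is made elastically before the ring moves, and half afterwards.

### A. Slowly Varying Phases

Let $\theta$ be real, smooth and of compact support, with $|\nabla\theta|\le C/w$ and $|\nabla\nabla\theta|\le C/w^2$. Suppose that $\nabla\theta$ vanishes outside $M$ unit cells, and take $\psi=\Pi(e^{i\theta}\psi_0)$. (Projection of a modulated lattice is the method of Ref. [13].) Inserting (2.2) into the first form of (2.5) and integrating cell by cell gives

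$$
V=\sum_{\lambda\in\Lambda}\int\big(e^{i\Theta_\lambda}-1\big)\,d\nu(u_1,\dots,u_4), \tag{3.1}
$$

where $\Theta_\lambda=\theta(\lambda+u_1)+\theta(\lambda+u_2)-\theta(\lambda+u_3)-\theta(\lambda+u_4)$. The complex measure $\nu$ has Gaussian tails and is independent of $\theta$ and $\lambda$. The term $-\rho$ is included in it with $u_2=u_4=0$.

Expand the exponential to second order, with remainder at most $|\Theta_\lambda|^3$. The linear terms sum to the first variation of $V$, which is zero. Next put $\Theta^0_\lambda=\nabla\theta(\lambda)\cdot(u_1+u_2-u_3-u_4)$. For the linear phase $\theta=-2\pi k\cdot z$, Eq. (2.4) gives the energy per cell exactly, as $\frac12(1-e^{-\pi|k|^2})^2$. This has no term quadratic in $k$, so $\int(\Theta_\lambda^0)^2d\nu=0$.

With $r=\max|u_i|$ we have $|\Theta_\lambda|,|\Theta^0_\lambda|\le Cr/w$ and $|\Theta_\lambda-\Theta^0_\lambda|\le Cr^2/w^2$. Hence $|\Theta_\lambda|^3$ and $|\Theta_\lambda^2-(\Theta^0_\lambda)^2|$ are both at most $Cr^3/w^3$. They vanish for all but $CM(1+r)^2$ sites. Integration against $|\nu|$ gives

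$$
V\le CM/w^3. \tag{3.2}
$$

An ordinary phase stiffness would have given $M/w^2$.

Equation (2.3) also shows that $|\psi-e^{i\theta}\psi_0|\le C/w$. Once $w$ exceeds an absolute constant, $\psi$ therefore has one simple zero within $l/5$ of each site, and no others.

### B. Preparing the Lattice

Let $\eta\ge0$ be a smooth radial function of unit integral, supported in the unit disc, and put $\eta_w(z)=w^{-2}\eta(z/w)$. With $\Omega$ the interior of $\Gamma$, define

$$
\chi_w=\eta_w*1_\Omega,\qquad \Psi^\pm_w=\Pi\big(e^{\pm i\pi\chi_w}\psi_0\big). \tag{3.3}
$$

Then $|\nabla\chi_w|,|\partial_w\chi_w|\le C/w$ and $|\nabla\nabla\chi_w|\le C/w^2$. These derivatives vanish farther than $w$ from $\Gamma$, and so outside $C(nw+w^2)$ cells.

We pass from $\psi_0$ to $\Psi_w^\pm$ in two steps. Put $w_1=\max(n,w)$ and first take $\theta=\pm t\pi\chi_{w_1}$, with $0\le t\le1$. Here $V\le C/w_1$ and $\|\partial_t\psi\|^2\le C|\Omega|\le Cn^2$. By (2.8) the cost is at most $Cn/\sqrt{w_1}$.

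If $n>w$, we then reduce the smoothing length $w'$ from $n$ to $w$. During this step $V\le Cn/w'^2$ and $\|\partial_{w'}\psi\|^2\le Cn/w'$, so the cost is at most $Cn\int_w^\infty w'^{-3/2}dw'$. The two steps together cost

$$
E_{\rm prep}\le Cn/\sqrt w, \tag{3.4}
$$

and no line moves more than $l/5$ from its site.

### C. Moving the Ring

We now join $\Psi_w^+$ to $\Psi_w^-$. Define

$$
L_s(z)=\sum_j\ln\frac{z-\zeta_j(s)}{z-z_j}=-\int_0^sdt\sum_j\frac{b_j}{z-\zeta_j(t)}. \tag{3.5}
$$

The function $\psi_0e^{L_s}$ is the trial state of Ref. [3], and $L_1=2\pi i\,1_\Omega$ by Cauchy's formula. We remove the long-range part of $L_s$ by subtracting its local average, a device familiar from interpolation by entire functions [14]:

$$
G_s=\eta_w*L_s,\qquad \phi_s=\psi_0\,e^{L_s-G_s+i\pi\chi_w},\qquad \Psi_s=\Pi\phi_s. \tag{3.6}
$$

This path runs from $\Psi_w^+$ to $\Psi_w^-$. The smooth function $\phi_s$ has exactly the zeros of the braid (2.7). We must check that the projection keeps them.

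First we bound $\mathcal D\phi_s=\phi_s\,\partial_{\bar z}(i\pi\chi_w-G_s)$. From (3.5),

$$
\partial_{\bar z}G_s=-\pi\int_0^sdt\sum_jb_j\,\eta_w\big(z-\zeta_j(t)\big).
$$

The sum is a Riemann sum for $\oint_\Gamma\eta_w(z-\zeta)\,d\zeta=-2i\,\partial_{\bar z}\chi_w$. At most $Cw^2$ bonds contribute, each with an error at most $C/w^3$. Hence

$$
|\mathcal D\phi_s|\le (C/w)\,|\phi_s|. \tag{3.7}
$$

Next we control the modulus. Write $\ln|z|-\eta_w*\ln|z|=\ell_0+\ell_1$, with $\ell_1=(\eta_1-\eta_w)*\ln|z|$. The function $\ell_0$ vanishes for $|z|\ge1$ and differs from $\ln|z|$ by a bounded amount inside. The function $\ell_1$ vanishes for $|z|\ge w$, and its third derivatives are at most $C(1+|z|)^{-3}$. Because the ring is closed, the contribution of $\ell_1$ to $\mathrm{Re}(L_s-G_s)$ is

$$
\ln g(z)=\sum_j\big[\ell_1(z-\zeta_j)-(1-s)\,\ell_1(z-z_j)-s\,\ell_1(z-z_{j+1})\big].
$$

Each bracket is a second difference, so its gradient is at most $C(1+|z-z_j|)^{-3}$. This is summable over the whole lattice. Thus $|\nabla\ln g|\le C$, for every $w$ and however convoluted the ring.

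The factors arising from $\ell_0$ remove the zeros at $z_j$ and insert zeros at $\zeta_j$. Only a bounded number of them differ from 1 at any point. If $r_s(z)$ is the distance to the nearest zero of $\phi_s$, which is less than $2l$, then

$$
c\,g\,r_s\le|\phi_s|\le C\,g\,r_s. \tag{3.8}
$$

Substituting (3.7), (3.8) and $g(z')\le g(z)e^{C|z-z'|}$ into (2.3) gives $|\Psi_s-\phi_s|\le Cg/w$. Once $w$ exceeds an absolute constant, this is smaller than $|\phi_s|/2$ wherever $r_s\ge l/5$. So $\Psi_s$ has one simple zero in each of the disjoint discs of radius $l/5$ about the zeros of $\phi_s$, and no others. The complete path $\psi_0\to\Psi_w^+\to\Psi_w^-\to\psi_0$ is therefore the ring braid on $\Gamma$.

It remains to find the cost. Away from $\Gamma$ the function $L_s$ is analytic, and so $G_s=L_s$ at distances greater than $w$. Thus $\partial_s\phi_s$ vanishes outside an area $C_wn$. It is bounded by $C_w$, since the poles of $\partial_sL_s$ fall on zeros of $\phi_s$. It follows that

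$$
\|\partial_s\Psi_s\|^2\le C_wn,\qquad \int|\Psi_s-\Psi_w^+|\,d^2z\le C_wn,\qquad|\Psi_s|\le C_w .
$$

With (3.2) and the first form of (2.5), these give $V\le C_wn$. By (2.8) this stage costs at most $C_wn$. We fix one sufficiently large $w$ and add twice (3.4), to obtain for every ring

$$
E(\Gamma)\le Cn. \tag{3.9}
$$

## IV. Calculations for General Braids

A lower bound must allow for arbitrary distortions. We show that a cross-section pays a fixed amount for each cell in which it is not nearly triangular, and then count the cells disturbed by a braid.

### A. The Cost of Distorted Cells

We use three results from the literature. The Fourier transform is $\hat f(k)=\int fe^{-2\pi ik\cdot z}d^2z$.

(i) There is a real radial Schwartz function $f$ such that $W=e^{-\pi|k|^2}-f+\hat f$ is nonnegative, $W(0)=\beta_A$, and $W(k)=0$ only if $|k|^2/l^2$ is a positive integer. This is the certificate constructed by OpenAI [9]. The restriction on its zeros follows from Proposition 4.3 of Cheng [11], which takes the computer-assisted estimates of Ref. [9] as its hypothesis. We have not rechecked those estimates.

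(ii) For an LLL function on any magnetic torus, whose density has Fourier coefficients $\rho_k$,

$$
\langle\rho^2\rangle=\sum_kW(k)\,e^{\pi|k|^2}|\rho_k|^2. \tag{4.1}
$$

This is Theorem 4.1 of Ref. [11]. The resulting bound $\langle\rho^2\rangle\ge\beta_A\langle\rho\rangle^2$ is also due to Di Fratta and Slastikov [10].

(iii) Given the same certificate, equality in that bound holds only if the zeros form a triangular lattice (Ref. [11], Theorem 1.2).

By (4.1), the excess energy per unit area on a torus is

$$
\Big\langle\frac12-\rho+\frac{\rho^2}{2\beta_A}\Big\rangle=\frac1{2\beta_A}\sum_kW(k)\,e^{\pi|k|^2}\,|(\rho-1)_k|^2 .
$$

Let $\hat\kappa$ be smooth, with compact support in the open set where $W>0$. Parseval's theorem gives a constant $C_\kappa$, independent of the torus, such that

$$
\int|\kappa*(\rho-1)|^2\,d^2z\le C_\kappa V. \tag{4.2}
$$

The same inequality holds in the plane. For $v$ of Gaussian decay, apply it to $\psi_0+\sum_{\lambda\in2N\Lambda}T_\lambda v$, let $N\to\infty$ and use Fatou's lemma. Such $v$ are dense and $V$ is continuous, so a second use of Fatou's lemma covers every $v$.

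Choose a sequence of such functions $\kappa_0,\kappa_1,\dots$ whose transforms have no common zero where $W>0$. Since $W(0)>0$, we may take $\kappa_0\ge0$, with $\kappa_0(0)>0$ and unit integral. For $a\in\Lambda$ put

$$
e_a=\sum_j\frac{2^{-j}}{C_{\kappa_j}}\int\frac{|\kappa_j*(\rho-1)|^2}{(1+|z-a|)^3}\,d^2z,\qquad\text{so that}\qquad\sum_ae_a\le CV. \tag{4.3}
$$

Let $\mathcal T$ be the set of perfect lattices, obtained from $\psi_0$ by rotations, magnetic translations and constant phases. Let $\|\cdot\|_a$ be the $L^2$ norm on the disc of radius $4l$ about $a$. The local distortion is $X_a=\min_{\psi_*\in\mathcal T}\|\psi-\psi_*\|_a$.

We claim that, for each $\varepsilon>0$, the condition $X_a\ge\varepsilon$ keeps $e_a$ bounded away from zero. Otherwise translation gives a sequence of states with $X_0\ge\varepsilon$ and $e_0\to0$. The term $j=0$ bounds the integral of $\rho$ over a unit disc at $z$, and hence $\rho(z)$ itself, by $C(1+|z|)^{3/2}$. By Montel's theorem a subsequence converges locally uniformly. Dominated convergence shows that the limit has $\kappa_j*(\rho-1)=0$ for every $j$.

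The case $j=0$ shows that this limit is bounded. The full set of equations shows that the transform of $\rho-1$ is supported where $W=0$. It is proved in the Appendix that such a state belongs to $\mathcal T$, which contradicts $X_0\ge\varepsilon$. Therefore, for some $c_\varepsilon>0$,

$$
V\ge c_\varepsilon\,\#\{a\in\Lambda:\ X_a\ge\varepsilon\}. \tag{4.4}
$$

### B. Counting the Entangled Lines

Call a line *caged* at height $h$ if exactly six other zeros lie within $3l/2$ of it, one within $l/10$ of each vertex of a regular hexagon of side $l$ centered on it. Call it *entangled* if it fails to be caged at some height. By continuity, a line that is always caged keeps the same six neighbors, and they all turn about it through the same total angle. Any line that ends with different neighbors, or about which its neighbors wind unequally, is thus entangled in every realization of the braid.

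Fix $\delta<1$ so small that $\|\psi-\psi_*\|_a\le2\delta$, with $\psi_*\in\mathcal T$, has the following consequence. Within $3l$ of $a$, the zeros of $\psi$ lie one in each disc of radius $l/20$ about a zero of $\psi_*$. Rouché's argument provides such a $\delta$. A line is then caged whenever its nearest site has $X_a\le2\delta$.

For integer $m$ define

$$
E_{a,m}=\int_m^{m+1}dh\,\big[1_{\{X_a\ge\delta/2\}}+\|\partial_h\psi\|_a^2\big].
$$

Equation (4.4) gives $\sum_{a,m}E_{a,m}\le CE$.

Follow an entangled line upwards from $h=-\infty$, where all the $X_a$ tend uniformly to zero. There is a first height $h_*$ at which it lies within distance $l$ of a site $a$ with $X_a\ge\delta$. Let $a'$ be a nearest site at that height. Its distance is at most $l/\sqrt3$, so the line was already within $l$ of $a'$ slightly earlier. Hence $X_{a'}(h_*)\le\delta$. Assign the line to the triple $(a,a',m)$, where $m\le h_*<m+1$.

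Consider a triple to which some line is assigned. Either $X_a$ stays above $\delta/2$ on $[m,m+1]$, or it changes there by at least $\delta/2$. Since $|\partial_hX_a|\le\|\partial_h\psi\|_a$, both cases give

$$
E_{a,m}\ge\delta^2/4. \tag{4.5}
$$

By the Cauchy–Schwarz inequality, $[m,m+1]$ can be divided into at most $1+\sqrt{E_{a',m}}/\delta$ intervals on each of which $\int\|\partial_h\psi\|_{a'}dh\le\delta$. If an interval contains the height $h_*$ of an assigned line, $\psi$ stays within $2\delta$ of a single perfect lattice throughout that interval. The lines near $a'$ are then confined to separate small discs, so at most $C$ lines are assigned from it.

Using (4.5), the number of lines assigned to the triple is at most

$$
C\big(1+\sqrt{E_{a',m}}\big)\le C\,(E_{a,m}+E_{a',m}).
$$

We sum over triples, in which $|a-a'|<2l$. Any braid with $n_*$ entangled lines therefore has

$$
E\ge c\,n_*. \tag{4.6}
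$$

Finally, every line of a ring is entangled. Take coordinates with $z_j=0$ and $z_{j+1}=l$, and suppose that line $j$ keeps all its neighbors. No line has a net displacement greater than $l$. The line from $-l$ must therefore end at $0$, and the line from $le^{2\pi i/3}$ must then end at $le^{i\pi/3}$. The elementary triangle with vertices $0$, $le^{i\pi/3}$, $le^{2\pi i/3}$ now lies to the left of $\Gamma$ at its lowest vertex and to the right of $\Gamma$ along its upper edge. This is impossible for a simple closed curve. Hence $E(\Gamma)\ge cn$, which with (3.9) proves (1.1).

## V. Calculations for Large Defects

### A. Infinite Straight Screw

In a straight screw one row slides along itself by $l$. We use the Landau gauge, with the origin midway between two rows. States of period $l$ in $x$ are then

$$
\psi=\sum_mC_m\varphi_m,\qquad \varphi_m=3^{1/8}e^{i\pi m^2/2}\,e^{2\pi imx/l}\,e^{-\pi(y+md)^2}. \tag{5.1}
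$$

The $\varphi_m$ are orthonormal over one period, and the perfect lattice has $C_m=1$. Put $q=e^{-\pi\sqrt3/2}=0.0658287\ldots$. Gaussian integration gives the potential term per period:

$$
V_1=\sum_m\big(1-|C_m|^2\big)+\frac d{2\beta_A}\sum_{m,p,p'}(-1)^{pp'}q^{p^2+p'^2}\,\mathrm{Re}\big(C_mC_{m+p+p'}\bar C_{m+p}\bar C_{m+p'}-1\big). \tag{5.2}
$$

Write $C_m=e^{\omega_m}$ and $\theta_m=\mathrm{Im}\,\omega_m$, and suppose $|\mathrm{Re}\,\omega_m|\le1/2$. On the line $y=-md$ the $m$th term of (5.1) exceeds all the others combined, since $2e(q+q^4+\cdots)<0.36$. Each strip between consecutive lines therefore holds exactly one zero per period.

In the strip between lines $m$ and $m+1$, the remaining terms total less than a fifth of the larger of terms $m$ and $m+1$. At the zero these two terms must have opposite phases to within $0.21$. Raising $\theta_m-\theta_{m+1}$ by $2\pi$ thus advances that row by one spacing.

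Now take pure phases, and write $\theta_m''=\theta_{m+1}-2\theta_m+\theta_{m-1}$. Terms of (5.2) with $pp'$ even are nonpositive. In the others we use $1-\cos u\le u^2/2$. The phase of each quartic product is, up to sign, a sum of $|pp'|$ second differences, so the Cauchy–Schwarz inequality gives

$$
V_1\le\gamma^2\sum_m(\theta_m'')^2,\qquad \gamma=\sqrt{\frac d{\beta_A}}\sum_{p=1,3,\dots}p^2q^{p^2}=0.058972. \tag{5.3}
$$

Multiples of $2\pi$ may be removed from the $\theta_m$ before this bound is applied.

As for a smectic dislocation [8], we build the profile from a diffusion equation. Let $dH_m/dt=H_m''$, with $H_m(0)=1$ for $m\le0$ and $H_m(0)=0$ for $m\ge1$. Take

$$
\theta_m(h)=\begin{cases}\pi H_m(\gamma|h|),&h\le0,\\ 2\pi H_m(0)-\pi H_m(\gamma h),&h\ge0.\end{cases} \tag{5.4}
$$

The difference $\theta_0-\theta_1$ rises from $0$ to $2\pi$, and all the other differences return to zero. This is the required screw.

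The tilt term $\sum_m(d\theta_m/dh)^2$ equals the right side of (5.3). Moreover $\sum_m(H_{m+1}-H_m)^2$ falls from 1 to 0 at the rate $2\sum_m(H_m'')^2$. Each half of (5.4) therefore costs at most $\pi^2\gamma$ per period. In an infinitely wide sample the cost per line is at most

$$
\sigma=2\pi^2\gamma\simeq1.164,\qquad\text{that is,}\qquad \frac{\Delta F_s}{n}\le0.251\,k_BT|\alpha_T|^{3/2}. \tag{5.5}
$$

As a check, for a uniform shear $u$ the right side of (5.3) is $3\pi^2\gamma^2u^2\simeq0.119\,u^2/\beta_A$ per cell. This agrees with the known LLL shear modulus [15]. For a rigid phase step $2\pi sH_m(0)$, Eq. (5.2) gives $V_1/l^2\simeq0.024\sin^2\pi s$. Reference [3] quotes the coefficient $0.2883$ for a nearly identical state. We cannot reproduce that number, but it affects only the prefactors given there.

### B. A Limiting Form for Large Polygons

Let $\Gamma_N$ be any fixed ring enlarged by an integer factor $N$, and let $n$ be its number of lines. We insert the profile (5.4) along its sides, without assuming that the corners can be neglected. Fix a large $w$. The two elastic stages are unchanged and cost at most $Cn/\sqrt w$.

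Far from the corners, $\phi_s$ in (3.6) coincides with its form for an infinite row. For a row through $z_0$, put $Z=e^{2\pi i(z-z_0)/l}$. Then $e^{L_s}=(Z-e^{2\pi is})/(Z-1)$. Apart from a nonvanishing factor, $\psi_0=\sum_ma_mZ^m$, where $|a_m|\propto q^{(m-1/2)^2}$ and $\sum_ma_m=0$. Multiplication by $e^{L_s}$ replaces $a_m$ by $a_m+(1-e^{2\pi is})\sum_{j>m}a_j$. The coefficients $C_m$ of $\psi_0e^{L_s}$ are therefore within $0.01$ of $e^{2\pi isH_m(0)}$.

The $x$ average of $L_s$ is $2\pi is$ above the row and zero below. The remainder is the $x$ derivative of a bounded function, so $G_s=2\pi is\chi_w+O(1/w)$. Hence (3.6) has the form (5.1), with exponents $\omega_m^{(0)}(s)$ lying within $0.02$ of

$$
2\pi isH_m(0)+i\pi(1-2s)\chi_w(-md),
$$

where $\chi_w$ is now a function of $y$. At $s=0$ and $s=1$ the coefficients are symmetric Gaussian averages of $e^{\pm i\pi\chi_w}$. The error there is only $O(w^{-2})$, and it has Gaussian tails beyond $|m|\sim w$.

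We construct a second path $\omega^{(1)}$ with the same end points. It goes linearly from $\omega^{(0)}(0)$ to $i\pi H(w^2)$, follows (5.4) for $\gamma|h|\le w^2$, and goes linearly to $\omega^{(0)}(1)$. The first variation of (5.2) vanishes, so Taylor's theorem gives

$$
V_1\le C\sum_m\big[(\mathrm{Re}\,\omega_m)^2+(\theta_m'')^2\big].
$$

The diffusion equation gives $\sum_m(H_m'')^2\le Ct^{-3/2}$ and $\sum_m(H_m(t)-H_m(0))^2\le Ct^{1/2}$. On the two linear pieces we thus have $V_1\le C/w^3$ and squared length at most $Cw$. By (2.8), the second path costs at most $\sigma+C/w$ per period.

Parametrize both paths by the same interval of $h$, keeping the parametrization just used for the second. Let $\psi^{(u)}$ have exponents $(1-u)\omega^{(0)}+u\omega^{(1)}$, for $0\le u\le1$. These states satisfy $|\mathrm{Re}\,\omega_m|\le1/2$, and so have simple zeros. The difference $\psi^{(u)}-\psi^{(0)}$ decays exponentially away from the row and vanishes at both ends of the interval.

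On each side of $\Gamma_N$, let $\tau(x)$ rise linearly from 0 to 1 between the distances $\sqrt N$ and $2\sqrt N$ from either corner. Let it equal 1 along the middle of the side and 0 elsewhere. For each side, in its own coordinates and gauge, add to (3.6) the term

$$
\Pi\big[\psi^{(u\tau(x))}-\psi^{(0)}\big]. \tag{5.6}
$$

As $N\to\infty$, the result is uniformly close, on every disc of fixed radius, either to the unmodified state or to one of the $\psi^{(u')}$. For fixed $w$ these comparison states are bounded. The estimates above and in Section III C show that every local limit of them has simple zeros. For large $N$ the modified state therefore has simple zeros for all $u$ and $h$, and its braid is independent of $u$.

At $u=1$ the excess energy density is bounded and decays exponentially away from $\Gamma_N$. Up to exponentially small errors it equals that of $\psi^{(1)}$, except along a length $O(\sqrt N)$ near the corners. Thus $E(\Gamma_N)\le n(\sigma+C/\sqrt w)+O(\sqrt N)$ at fixed $w$. Taking $N\to\infty$ and then $w\to\infty$ gives

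$$
\limsup_{N\to\infty}\frac{\Delta F_{n\,br}}{n}\le\frac{\pi^2\gamma}{2\beta_A}\,k_BT|\alpha_T|^{3/2}<0.251\,k_BT|\alpha_T|^{3/2}. \tag{5.7}
$$

## VI. Applications

### A. Entanglement of the Vortex State

Energies calculated in a fixed lattice are upper bounds, whereas an argument that braids are rare needs a lower bound. Equation (4.6) supplies one. No relaxation of the lattice can reduce the cost below a fixed multiple of $k_BT|\alpha_T|^{3/2}$ per entangled line. This supports the qualitative conclusion of Ref. [3] at large $|\alpha_T|$. Since we have not evaluated the constant, it does not locate the onset of entanglement.

Large rings are nevertheless much less strongly suppressed than was proposed there. Their Boltzmann factor is exponential in $n$, rather than in $n^{3/2}$.

### B. Longitudinal Resistivity

We adopt the nucleation picture of Refs. [2,3], in which a current density $J_z$ lowers the free energy of a braid by $\Phi_0J_zA$. The step from this barrier to a resistivity is a physical assumption, as it is in those papers.

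By (1.1) and the isoperimetric inequality, the cheapest ring enclosing a large area $A$ has a cost of order $\sqrt A$. The maximum over $A$ of $\Delta F-\Phi_0J_zA$ is then of order $1/J_z$, and

$$
\rho_{zz}\propto e^{-J_T/J_z}. \tag{6.1}
$$

Reference [3] obtained the power 3 in the exponent. The cost linear in radius, which was assumed in Ref. [2], is now a consequence of the LLL functional.

A hexagon of side $Nl$ has $6N$ lines and area $3N^2\Phi_0/B$. With a cost $\epsilon$ per line the barrier is $3\epsilon^2B/\Phi_0^2J_z$. For small currents (5.7) therefore gives

$$
J_T\le0.19\,(B/\Phi_0^2)\,k_BT|\alpha_T|^3. \tag{6.2}
$$

The LLL functional neglects variations of the magnetic field. For a real superconductor these results apply only while the defect, including its elastic cloud, is smaller than the penetration depths.

## VII. Summary

With all vortices free to relax, the cost of a ring braid in the LLL is of the order of its perimeter, whatever its shape. The area term of the fixed lattice disappears because the phase inside the ring can be advanced by soft shear distortions. No further change of order is possible, since each entangled line has a minimum cost. Table I compares the results.

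**Table I.** Free energy costs in units of $k_BT|\alpha_T|^{3/2}$. The sample width is $L_y$.

| Defect | Fixed lattice [3] | Relaxed lattice |
|---|---|---|
| Straight screw, per line | $0.54\sqrt{L_y/l}$ | at most $0.251$ |
| Hexagon of side $Nl$, large $N$ | $4.3\,N^{3/2}$ | between $cN$ and $1.51\,N$ |
| Ring of $n$ lines | $1.1\sqrt{PA/l^3}$, for large rings | between $cn$ and $Cn$, for all rings |
| Braid with $n_*$ entangled lines | not treated | at least $cn_*$ |

The upper bounds are self-contained, and the lower bounds rest on the results quoted in Section IV A. We have not found the exact line tension. Nor have we decided which braids are true local minima once the lattice relaxes. The bounds hold whether or not the infimum is attained.

## Appendix: States with No Local Excess Energy

Let $\psi$ be a bounded LLL function such that the transform of $\rho-1$ is supported where $W=0$. We show that $\psi\in\mathcal T$. Rigidity of this kind also underlies Ref. [12], and we include a proof of the form needed here. The main step is to show that $\rho$ is periodic.

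For square-integrable $\psi$, define $S(a)=\int\bar\psi\,T_a\psi\,d^2z$. By (2.4),

$$
\hat\rho(k)=e^{-\pi|k|^2/2}S(ik). \tag{A1}
$$

Moyal's identity [16] states that $\int T_b\otimes T_{-b}\,d^2b$ exchanges the two factors of a product of LLL functions. It therefore leaves $\psi\otimes\psi$ unchanged. Inserting it in the expectation value of $T_{p+b}\otimes T_{p-b}$ shows that $\Phi(p,b)=S(p+b)S(p-b)$ satisfies

$$
\Phi(p,b)=\int e^{2\pi i\,b\wedge b'}\,\Phi(p,b')\,d^2b'. \tag{A2}
$$

For a Schwartz function $\varphi$, the kernel of $\int\varphi(a)T_a\Pi\,d^2a$ decays rapidly in both arguments. Indeed, up to a phase it is a Gaussian-windowed Fourier transform of $\varphi$, with position $z-z'$ and frequency proportional to $z+z'$. For bounded $\psi$, therefore, $S$ is a tempered distribution. It is the limit of the overlaps of $\Pi(1_{|z|<R}\psi)$ as $R\to\infty$, and (A1) and (A2) pass to this limit.

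By hypothesis, the support $\Sigma$ of $S$ contains the origin and lies in the set $|a|^2\in l^2\mathbb Z$. A compactly supported test function vanishing on that set annihilates $\hat\rho$, by the argument of Beurling and Pollard. The function $\hat\rho*\eta_\varepsilon$ has $L^2$ norm $O(1/\varepsilon)$, since $\rho$ is bounded. The test function has $L^2$ norm $O(\varepsilon^{3/2})$ on its support, so their pairing tends to zero. Consequently $e^{\pm2\pi i|a|^2/l^2}S=S$.

It follows that $\Phi$ is unchanged on multiplication by $e^{\pm8\pi i\,p\cdot b/l^2}$. By (A2) it is then unchanged by the shifts $b\to b\pm2\sqrt3\,ip$. Its support has the same symmetry, so

$$
a\pm i\sqrt3\,(a+a')\in\Sigma\qquad\text{for all }a,a'\in\Sigma. \tag{A3}
$$

Adding the squared lengths of these two vectors and subtracting $2|a|^2$ gives $6|a+a'|^2\in l^2\mathbb Z$. Hence $12\,a\cdot a'\in l^2\mathbb Z$.

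The density is not constant, since $\nabla^2\ln\rho=-4\pi$ away from its zeros. So $\Sigma$ contains some $a_0\ne0$, and by (A3) it also contains $i\sqrt3\,a_0$. The conditions on the scalar products with these two vectors confine $\Sigma$ to a lattice. A bounded function with spectrum in a lattice is periodic, so $\rho$ is periodic.

For each period $t$, the LLL functions $T_t\psi$ and $\psi$ have equal moduli and so differ by a constant phase. Thus $\psi$ lives on a magnetic torus. It has $\langle\rho\rangle=1$, and (4.1) gives $\langle\rho^2\rangle=\beta_A$. By result (iii) of Section IV A, its zeros are those of some $\psi_*\in\mathcal T$. The ratio $\psi/\psi_*$ is entire and bounded, and hence constant. The constant has unit modulus because the mean densities agree. Therefore $\psi\in\mathcal T$.
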